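# Forward and Reverse Differentiation of Causal Computations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sprunger and Katsumata showed that a Cartesian differential operator on a category $\mathbb C$ lifts to the category $\mathrm{St}(\mathbb C)$ of causal computations. We determine all Cartesian differential operators on $\mathrm{St}(\mathbb C)$: they correspond bijectively to chains of operators on $\mathbb C$. For smooth maps, they are exactly backpropagation through time and its blockwise truncations. We also determine all reverse differential operators on $\mathrm{St}(\mathbb C)$, and find that none carries a gradient across a clock tick.

Full reverse derivatives exist once a computation may sweep over a finite sequence in both directions. The reverse derivative of a computation with $k$ sweeps takes at most $2k$ sweeps, and at most $k+1$ when $\mathbb C$ has Jacobians. Both bounds are optimal for every $k$.

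## I. Introduction

A recurrent neural network, like a Mealy machine, reads a sequence one entry at a time and keeps a state between entries:
$$s_0=i,\qquad (s_{t+1},y_t)=\phi(s_t,x_t).$$
To train it, one writes $y_n$ as a function of $x_0,\dots,x_n$ and differentiates that function. This is *backpropagation through time* (BPTT) [21].

Sprunger and Katsumata [20] organized such computations into a category $\mathrm{St}(\mathbb C)$. Their main theorem says that every Cartesian differential operator $D$ on $\mathbb C$ gives a Cartesian differential operator $\mathcal D^*$ on $\mathrm{St}(\mathbb C)$, which agrees with differentiation of the unrolled functions.

Practice differs from this account in two ways. Derivatives are often *truncated*, by discarding the derivative of the state at chosen ticks. They are also computed in *reverse* mode, from the end of the sequence to its beginning, whereas $\mathcal D^*$ is a forward derivative. This raises two questions: **Which ways of differentiating causal computations obey the laws of calculus, and what must be added to differentiate them in reverse?**

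**Outline.** Our first contribution strengthens the existence theorem of [20] to a classification. Differential operators on $\mathrm{St}(\mathbb C)$ correspond bijectively to chains $D_0\to D_1\to\cdots$ of operators on $\mathbb C$ (Theorem 6), with $\mathcal D^*$ given by a constant chain. A converse and a uniqueness statement for their theorem follow (Corollary 8). For smooth maps there is one operator for each subset of $\mathbb N$, namely BPTT truncated at those ticks (Corollary 9). We then classify the reverse differential operators (Theorem 10). None induces $\mathcal D^*$ unless $\mathbb C$ is trivial.

Our second contribution is a reverse-mode version of their theorem, with sharp bounds. We extend the time-invariant causal computations to a category $\mathrm{Sw}(\mathbb C)$ of forward and backward sweeps. It is a reverse differential category whenever $\mathbb C$ is, and its forward derivative extends $\mathcal D^*$ (Theorem 14). Ordinary backpropagation turns $k$ sweeps into $2k$. If $\mathbb C$ has Jacobians, $k+1$ suffice (Theorem 16), and for smooth maps they suffice for derivatives of every order (Corollary 17). Neither bound can be lowered (Theorem 19).

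## Related Work

The construction $\mathrm{St}(-)$ has been extended to monoidal categories by Carette, de Visme and Perdrix [5], by Di Lavore, de Felice and Román [9], and by Comfort and de Felice [8]. These works concern feedback and the equivalence of processes. The description of Cartesian streams by their unrollings, which we use throughout, is known; see [9]. Sprunger and Jacobs [19] develop rules for differentiating real causal functions, and Alvarez-Picallo and Lemay [2] give causal functions a difference operator. Each of these studies one particular operator. We know of no earlier classification.

Reverse differential categories are due to Cockett et al. [7]. Gavranović [10, §7.2] reviews the treatment of recurrent networks in [20] and notes that it predates them. Sanada et al. [16] use reverse differential structure to interpret programmable backpropagation. Sprunger and Katsumata suggested adding structure that represents Jacobians, and Lemay [11] supplied it with linearly closed Cartesian differential categories. Our Definition 15 is a weak form of his.

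Truncated BPTT [22] and bidirectional networks [18] are standard in machine learning. The elimination in Theorem 16 adapts the Riccati sweep method of optimal control [4]. Here the layered structure makes the required inverses finite sums, so neither subtraction nor division is needed. Corollary 17 uses the forward-over-reverse computation of Hessian products [15].

Our lower bounds combine pointer chasing and round elimination [13, 14] with rank arguments for smooth communication, which go back to Abelson [1]; see also [12]. Pointer chasing has been used to bound the depth of finite-precision recurrent models [17, 23]. We need a version for exact real states, and we embed the problem in a reverse derivative.

## Preliminaries

As in [20], Cartesian categories are strict. In particular $X\times 1=X=1\times X$, with identity projections. A *left additive category* is a Cartesian category with a chosen commutative monoid on each object, compatible with products. Throughout, $\mathbb C$ is left additive. Variables denote generalized elements, $\pi_i$ is a projection, and $\iota_i$ places its argument in position $i$ with zeros elsewhere. Bold letters are sequences, and $\mathbf X_{\le n}=\mathbf X_0\times\cdots\times\mathbf X_n$. We suppress permutations of factors.

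**Definition 1 ([3]).** A *(Cartesian) differential operator* assigns to each $f:X\to Y$ a morphism $Df:X\times X\to Y$ such that:

- **CD1.** $Ds(v,x)=s(v)$ when $s$ is an identity, projection, symmetry, diagonal, $!$, $+$ or $0$.
- **CD2.** $Df(0,x)=0$.
- **CD3.** $Df(v+v',x)=Df(v,x)+Df(v',x)$.
- **CD4.** $D(g\circ f)(v,x)=Dg(Df(v,x),f(x))$.
- **CD5.** $D(f\times h)((v,v'),(x,x'))=(Df(v,x),Dh(v',x'))$.
- **CD6.** $DDf((u,0),(v,x))=Df(u,x)$.
- **CD7.** $DDf((u,v),(v',x))=DDf((u,v'),(v,x))$.

See [6, Proposition 4.2] for the equivalent forms of CD6 and CD7. A morphism $f$ is *linear* if $Df(v,x)=f(v)$. A morphism $h:\Gamma\times A\to B$ is *linear in context $\Gamma$* if $Dh((0,a),(\gamma,a'))=h(\gamma,a)$. For fixed $\Gamma$, these morphisms form a category with finite biproducts [3, Corollaries 2.2.3 and 4.5.2], so we may calculate with block matrices.

**Definition 2 ([7]).** A *reverse differential operator* assigns to each $f:X\to Y$ a morphism $Rf:X\times Y\to X$. Writing $Df(v,x)=\pi_1RRf((x,0),v)$, it satisfies:

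- **RD1.** $R(f+g)=Rf+Rg$ and $R0=0$.
- **RD2.** $Rf(x,w+w')=Rf(x,w)+Rf(x,w')$ and $Rf(x,0)=0$.
- **RD3.** $R\,\mathrm{id}(x,w)=w$ and $R\pi_i(x,w)=\iota_iw$.
- **RD4.** $R\langle f,g\rangle(x,(w,w'))=Rf(x,w)+Rg(x,w')$ and $R\,!=0$.
- **RD5.** $R(g\circ f)(x,w)=Rf(x,Rg(f(x),w))$.
- **RD6.** $DRf((0,w'),(x,w))=Rf(x,w')$.
- **RD7.** $D$ satisfies CD7.

The *induced* operator $D$ is a differential operator [7]. In the category $\mathbf{Euc}_\infty$ of spaces $\mathbb R^n$ and smooth maps, $Df(v,x)=Jf|_x\,v$ and $Rf(x,w)=(Jf|_x)^{\mathsf T}w$.

## II. Differential Operators on $\mathrm{St}(\mathbb C)$

### A. Causal Morphisms and Their Unrollings

The objects of $\mathrm{St}(\mathbb C)$ are sequences of objects of $\mathbb C$. A morphism $f:\mathbf X\to\mathbf Y$ is represented by an initial state $i:1\to\mathbf S_0$ and cells
$$\phi_t:\mathbf S_t\times\mathbf X_t\to\mathbf S_{t+1}\times\mathbf Y_t .$$
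Its $n$th *unrolling* $f_n:\mathbf X_{\le n}\to\mathbf Y_n$ computes the output at tick $n$. Two representations are identified when their unrollings agree.

Every family $(f_n)$ occurs, since the state can store all earlier inputs. We therefore treat morphisms as such families. Composition is $(g\circ f)_n=g_n\circ f_{\le n}$, where $f_{\le n}(x)=(f_t(x_{\le t}))_{t\le n}$. Products and addition are componentwise, and we keep this left additive structure fixed. The subcategory $\mathrm{St}_0(\mathbb C)$ consists of the constant objects and the morphisms representable with one cell used at every tick.

Write $X@t$ for the sequence with $X$ at position $t$ and $1$ elsewhere, and similarly $h@t$ for a morphism $h$ of $\mathbb C$. The *delay* $\delta^t_X:X@t\to X@(t+1)$ has the identity as its $(t+1)$st unrolling. For $t\le n$, let $\delta^{t,n}$ be the composite of the delays from $t$ to $n$.

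By strictness, $\mathbf X=(\mathbf X_t@t)\times\mathbf X'$, where $\mathbf X'$ is $\mathbf X$ with $1$ at position $t$. Let $\rho_t:\mathbf X\to\mathbf X_t@t$ be the projection of this product, and $\eta_t$ the corresponding injection.

**Lemma 3.**

1. The functor $(-)@t$ is full and faithful, and strictly preserves products and the additive structure.
2. Every morphism $X@t\to Y@(t+1)$ equals $\delta^t_Y\circ(h@t)=(h@(t+1))\circ\delta^t_X$ for a unique $h:X\to Y$. The delays are additive.
3. For every $f:\mathbf X\to\mathbf Y$,
$$\rho_n\circ f=(f_n@n)\circ\langle\delta^{t,n}\circ\rho_t\rangle_{t\le n}.\tag{1}$$

*Proof.* A morphism into $Y@n$ is the same as its $n$th unrolling, since all its other unrollings have codomain $1$. Each claim follows by comparing that unrolling. ∎

### B. Chains of Differential Operators

By (1), a differential operator is determined by its action within each tick and its action on delays. The next definition describes how these must fit together.

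**Definition 4.** Let $D,D'$ be differential operators on $\mathbb C$. A *transition* $\theta:D\to D'$ is a family of morphisms $\theta_X:X\to X$ such that, for all $X$ and all $f:X\to Y$,
$$\theta_Y(Df(v,x))=D'f(\theta_Xv,x),\tag{T1}$$
$$D'\theta_X(\theta_Xv,x)=\theta_Xv.\tag{T2}$$
A *chain* is a sequence of transitions $D_0\xrightarrow{\theta^0}D_1\xrightarrow{\theta^1}\cdots$.

**Lemma 5.** The components of a transition are additive, and $\theta_{X\times Y}=\theta_X\times\theta_Y$. The identity family is a transition $D\to D$, the zero family is a transition $D\to D'$, and transitions compose.

*Proof.* For the first claim, apply (T1) to the projections, $+$ and $0$. The identity and zero families are transitions by CD1 and CD2. Given $\theta:D\to D'$ and $\theta':D'\to D''$, condition (T1) for $\theta'\theta$ is immediate. For (T2),
$$\begin{aligned}
D''(\theta'\theta)(\theta'\theta v,x)&=D''\theta'(D''\theta(\theta'\theta v,x),\theta x)&&\text{(CD4)}\\
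&=D''\theta'(\theta'(D'\theta(\theta v,x)),\theta x)&&\text{(T1)}\\
&=D''\theta'(\theta'\theta v,\theta x)=\theta'\theta v&&\text{(T2 twice).}
\end{aligned}$$
∎

Given a chain, let $\theta^{t,n}:D_t\to D_n$ be the composite transition, with $\theta^{n,n}=\mathrm{id}$. Put $\Theta^nv=(\theta^{t,n}v_t)_{t\le n}$.

**Theorem 6.** *The formula*
$$(\mathcal Df)_n(v,x)=D_nf_n(\Theta^nv,x)\tag{2}$$
*defines a bijection from chains of differential operators on $\mathbb C$ to differential operators on $\mathrm{St}(\mathbb C)$.*

*Proof.* **A chain gives an operator.** CD1 holds because the unrolling of a structural map depends only on the last input, where $\Theta^n$ is the identity. CD2, CD3 and CD5 follow from Lemma 5 and the same axioms for $D_n$.

For $t\le n$, (T1) gives
$$\theta^{t,n}(D_tf_t(\Theta^tv_{\le t},x_{\le t}))=D_nf_t((\Theta^nv)_{\le t},x_{\le t}).$$
Hence $\Theta^n((\mathcal Df)_{\le n}(v,x))=D_nf_{\le n}(\Theta^nv,x)$. By the chain rule for $D_n$,
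$$(\mathcal D(g\circ f))_n(v,x)=D_ng_n\big(\Theta^n((\mathcal Df)_{\le n}(v,x)),\,f_{\le n}(x)\big),$$
which is CD4.

Condition (T2) for the transitions $\theta^{t,n}$ gives $D_n\Theta^n(\Theta^nu,v')=\Theta^nu$. Applying (2) twice, we get
$$(\mathcal D\mathcal Df)_n((u,v),(v',x))=D_nD_nf_n\big((\Theta^nu,\Theta^nv),(\Theta^nv',x)\big).$$
So CD6 and CD7 follow from the same axioms for $D_n$.

**Every operator comes from a chain.** Let $\mathcal E$ be a differential operator on $\mathrm{St}(\mathbb C)$. By Lemma 3(1), the equation $\mathcal E(h@t)=(D_th)@t$ defines a differential operator $D_t$ on $\mathbb C$. By Lemma 3(2), $\mathcal E\delta^t_X$ corresponds to some $e:X\times X\to X$ in $\mathbb C$.

Applying $\mathcal E$ to $\delta^t\circ +=+\circ(\delta^t\times\delta^t)$ gives
$$e(v+v',x+x')=e(v,x)+e(v',x').$$
By CD2, $e(v,x)=e(v,0)+e(0,x)=e(v,0)$. Define $\theta^t_Xv=e(v,0)$.

Applying $\mathcal E$ to the equation in Lemma 3(2) gives (T1). Since $\mathcal E\delta^t=(\theta^t@(t+1))\circ\delta^t\circ\pi_0$, the chain rule shows that $\mathcal E\mathcal E\delta^t$ corresponds to
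$$((u,v),(v',x))\mapsto D_{t+1}\theta^t(\theta^tu,v').$$
At $v=0$, CD6 says that this equals $\theta^tu$, which is (T2).

We now have a chain. The maps $\rho_t$ are projections, so they are $\mathcal E$-linear. Applying $\mathcal E$ to (1) therefore shows that $\mathcal E$ is given by (2).

**The chain is unique.** Formula (2) returns $D_th$ when $f=h@t$, and $\theta^t_X$ when $f=\delta^t_X$. ∎

Each of these derivatives can be computed without unrolling.

**Proposition 7.** If $(i,\phi)$ represents $f$, then $\mathcal Df$ is represented by the initial state $(0,i)$ and the cells
$$((\sigma,s),(v,x))\mapsto\big((\theta^t\sigma',\ \pi_0\phi_t(s,x)),\ u\big),\qquad(\sigma',u)=D_t\phi_t((\sigma,v),(s,x)).$$

*Proof.* Let $s_n:\mathbf X_{<n}\to\mathbf S_n$ compute the state of $(i,\phi)$ entering tick $n$. We claim that the first state component entering tick $n$ is $D_ns_n((\theta^{t,n}v_t)_{t<n},x_{<n})$. For $n=0$ this is CD2. If it holds at $n$, the chain rule gives $(\sigma',u)=D_n\langle s_{n+1},f_n\rangle(\Theta^nv,x)$. Thus $u$ agrees with (2), and applying (T1) to $\theta^n\sigma'$ proves the claim at $n+1$. ∎

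For the chain $D\xrightarrow{\mathrm{id}}D\xrightarrow{\mathrm{id}}\cdots$, these are the cells that define $\mathcal D^*$ in [20]. The main theorem of that paper is thus a special case of Theorem 6. We also obtain the following.

**Corollary 8.** $\mathrm{St}(\mathbb C)$ has a differential operator if and only if $\mathbb C$ has one. The assignment $D\mapsto\mathcal D^*$ is a bijection onto the operators on $\mathrm{St}(\mathbb C)$ for which all delays are linear.

*Proof.* A chain exists exactly when an operator on $\mathbb C$ exists. The delays are linear exactly when every $\theta^t$ is the identity, and then (T1) gives $D_t=D_{t+1}$. ∎

### C. Smooth Maps and Truncation

**Corollary 9.** The differential operators on $\mathrm{St}(\mathbf{Euc}_\infty)$ correspond bijectively to subsets $K\subseteq\mathbb N$, by
$$(\mathcal D_Kf)_n(v,x)=\sum_{\substack{t\le n\\ K\cap[t,n)=\emptyset}}\frac{\partial f_n}{\partial x_t}(x)\,v_t .$$

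*Proof.* The usual derivative is the only differential operator on $\mathbf{Euc}_\infty$; the standard argument is in Appendix A. By Lemma 5 and continuity, a transition is multiplication by a single scalar $\lambda$. Any such family satisfies (T1), and (T2) says $\lambda^2=\lambda$. Take $K=\{t:\theta^t=0\}$. ∎

By Proposition 7, $\mathcal D_K$ keeps the state but resets its derivative after each tick in $K$. So blockwise truncated BPTT satisfies all the axioms, and no other modification of BPTT does. For example, discounting the derivative of a delay by $\lambda\notin\{0,1\}$ violates CD6. A sliding window of fixed length at least two violates the chain rule on a long composite of delays.

## III. Reverse Differential Operators on $\mathrm{St}(\mathbb C)$

The reverse derivative of a delay would have to send information to an earlier tick, so causality forces it to vanish. This leads to a complete description of the reverse operators.

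**Theorem 10.** *The formula*
$$(\mathcal Rf)_n(x,w)=\pi_nR_nf_n(x,w_n)\tag{3}$$
*defines a bijection from sequences $(R_n)$ of reverse differential operators on $\mathbb C$ to reverse differential operators on $\mathrm{St}(\mathbb C)$. If $R_n$ induces $D_n$, then $\mathcal R$ induces the operator of the chain $D_0\xrightarrow0D_1\xrightarrow0\cdots$.*

*Proof.* Let $\mathcal R$ be a reverse operator on $\mathrm{St}(\mathbb C)$. By Lemma 3(1), it restricts at tick $t$ to a reverse operator $R_t$ on $\mathbb C$.

The morphism $\mathcal R\delta^t:X@t\times X@(t+1)\to X@t$ cannot depend on its second argument, so it is zero by RD2. By RD5 and RD2, $\mathcal R(\delta^{s,t}\circ\rho_s)=0$ for $s<t$. Applying RD3–RD5 to (1) gives
$$\mathcal Rf(x,\eta_tw_t)=\mathcal R(\rho_t\circ f)(x,w_t)=\eta_t\big(\pi_tR_tf_t(x_{\le t},w_t)\big).$$
The $n$th unrolling of $\mathcal Rf$ depends on $w$ only through $w_{\le n}$, so we may replace $w$ by $\sum_{t\le n}\eta_t\rho_tw$. Expanding by RD2, only the term $t=n$ contributes at tick $n$. This proves (3).

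Distinct sequences give distinct operators, as we see by taking $f=h@n$. Appendix B verifies that (3) always satisfies the axioms and computes the induced operator. ∎

**Corollary 11.** If $\mathbb C$ has a nonterminal object, then no reverse differential operator on $\mathrm{St}(\mathbb C)$ induces $\mathcal D^*$.

*Proof.* Otherwise Theorems 6 and 10 give $\mathrm{id}_X=0$ for every $X$, which makes every $X$ terminal. ∎

## IV. Reverse Differentiation of Sweeps

### A. The Category $\mathrm{Sw}(\mathbb C)$

To reverse $\mathcal D^*$, we let state travel backward from a final tick. We work with time-invariant cells, as in a recurrent network.

Let $\mathrm{Hor}(\mathbb C)$ have the objects of $\mathbb C$. A morphism $X\to Y$ is a family $f^{(n)}:X^n\to Y^n$, one for each *horizon* $n\ge1$. Operators $D$ and $R$ on $\mathbb C$ act separately at each horizon. They satisfy the axioms on $\mathrm{Hor}(\mathbb C)$, because $(X\times Y)^n\cong X^n\times Y^n$ is a permutation of factors, and a permutation is linear with its inverse as reverse derivative.

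**Definition 12.** Let $i:1\to S$ and $\phi:S\times X\to S\times Y$. The *forward* and *backward sweeps* of $(i,\phi)$ send $(x_t)_{t<n}$ to $(y_t)_{t<n}$, where respectively
$$s_0=i,\quad(s_{t+1},y_t)=\phi(s_t,x_t),\qquad\text{or}\qquad s_n=i,\quad(s_t,y_t)=\phi(s_{t+1},x_t).$$
The class $\Sigma_k$ consists of the composites of $k$ sweeps in alternating directions, where the first to run is forward. The class $\Pi_k$ is defined likewise, with the first sweep backward. The subcategory $\mathrm{Sw}(\mathbb C)\subseteq\mathrm{Hor}(\mathbb C)$ has as morphisms the union of these classes.

The forward sweeps form a copy of $\mathrm{St}_0(\mathbb C)$. Sweeps in one direction are closed under composition and products, by pairing their states, and stateless maps are sweeps in both directions. Hence $\Sigma_k$ and $\Pi_k$ are closed under products and under composition with stateless maps, and
$$\Sigma_k\cup\Pi_k\subseteq\Sigma_{k+1}\cap\Pi_{k+1}.$$
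Reversing the order of ticks exchanges $\Sigma_k$ with $\Pi_k$ and commutes with $D$ and $R$.

Forward differentiation costs no sweeps. Indeed, $Tf(v,x)=(Df(v,x),f(x))$ is functorial by CD4. By Proposition 7 and time reversal, it takes a sweep to a sweep in the same direction. So $T$ and $D$ preserve $\Sigma_k$, and by (2) the operator $D$ restricts to $\mathcal D^*$ on $\mathrm{St}_0(\mathbb C)$.

The next lemma is the usual BPTT recurrence, in any reverse differential category.

**Lemma 13.** If $f$ is the forward sweep of $(i,\phi)$, then $Rf(x,w)=\bar x$, where
$$\bar s_n=0,\qquad(\bar s_t,\bar x_t)=R\phi((s_t,x_t),(\bar s_{t+1},w_t)).$$
The time-reversed formula holds for backward sweeps.

*Proof.* Up to permutations, $f^{(n)}$ is the composite of $i\times\mathrm{id}$, then $n$ maps of the form $\phi\times\mathrm{id}$, then the projection discarding $s_n$. By RD3–RD5, the reverse derivative of a product of maps acts on each factor separately. Now apply RD5. The projection supplies $\bar s_n=0$, each copy of $\phi$ supplies one equation, and the first map discards $\bar s_0$. ∎

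**Theorem 14.** *If $\mathbb C$ is a reverse differential category, so is $\mathrm{Sw}(\mathbb C)$, and its induced differential operator restricts to $\mathcal D^*$ on $\mathrm{St}_0(\mathbb C)$. If $f\in\Sigma_k$, then $Rf\in\Sigma_{2k}$.*

*Proof.* Write $f=f^k\circ\cdots\circ f^1$. Run these $k$ sweeps, passing $w_t$ along and adding the arguments of each cell to its output. Then run the recurrences of Lemma 13 for $f^k,\dots,f^1$. By RD5, these $2k$ alternating sweeps compute $Rf$. Thus $\mathrm{Sw}(\mathbb C)$ is a left additive subcategory of $\mathrm{Hor}(\mathbb C)$ closed under $R$, and it inherits the axioms. The claim about $\mathcal D^*$ was shown above. ∎

### B. Reverse Derivatives with One Extra Sweep

Each of the last $k$ sweeps above waits for the previous one. They solve a linear system, however, and we can solve it in fewer sweeps if a state can hold a linear map.

**Definition 15 (after [11]).** A differential category *has Jacobians* if for all $A,B$ there are an object $L(A,B)$ and a morphism $\mathrm{ev}:L(A,B)\times A\to B$, linear in context $L(A,B)$, with the following property. Every $h:\Gamma\times A\to B$ linear in context $\Gamma$ equals $\mathrm{ev}\circ(\hat h\times A)$ for some $\hat h:\Gamma\to L(A,B)$.

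Matrices give this structure to $\mathbf{Euc}_\infty$, and to polynomial maps over any commutative semiring.

**Theorem 16.** *Let $\mathbb C$ be a reverse differential category with Jacobians. If $f\in\Sigma_k$, then $Rf\in\Sigma_{k+1}$.*

*Proof.* Write $f=f^k\circ\cdots\circ f^1$, with cells $\phi^j:S^j\times X^{j-1}\to S^j\times X^j$. We construct $k$ sweeps in the same directions as these, followed by one more. By time reversal, we may assume for this construction that $f^k$ is forward.

Fix a horizon $n$ and an input $(x,w)$. Let $z^j_t$ be the argument of $\phi^j$ at tick $t$, and let $z_t=(z^1_t,\dots,z^k_t)$, of type $Z$. By RD5 and Lemma 13, $Rf(x,w)=\bar x^0$, where $\bar x^k=w$ and
$$\begin{aligned}
(\bar s^j_t,\bar x^{j-1}_t)&=R\phi^j(z^j_t,(\bar s^j_{t+1},\bar x^j_t))&&\text{if $f^j$ is forward},\\
(\bar s^j_{t+1},\bar x^{j-1}_t)&=R\phi^j(z^j_t,(\bar s^j_t,\bar x^j_t))&&\text{if $f^j$ is backward}.
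\end{aligned}\tag{4}$$

Let $F$ and $B$ be the products of the $S^j$ over the forward and backward layers respectively. Collect the corresponding $\bar s^j_t$ into $\alpha_t:F$ and $\beta_t:B$. The boundary conditions are $\alpha_n=0$ and $\beta_0=0$.

Substitute the equations (4) at tick $t$ into one another, from $j=k$ down to $j=1$. This expresses $\bar x^0_t$ as a fixed morphism of $(z_t,w_t,\alpha_{t+1},\beta_t)$. By RD6, it also gives
$$\alpha_t=a\alpha_{t+1}+b\beta_t+u,\qquad\beta_{t+1}=c\alpha_{t+1}+d\beta_t+u'.\tag{5}$$
Here $a,b,c,d$ are fixed maps linear in context $Z$, evaluated at $z_t$, and $u,u'$ are fixed morphisms of $(z_t,w_t)$.

Call a block matrix *triangular* if its block $S^j\to S^{j'}$ vanishes whenever $j'>j$. The maps $a,b,c,d$ are triangular, because the substitution runs from higher layers to lower ones. Since $F$ and $B$ have no layer in common, the nonzero blocks of $b:B\to F$ have $j'<j$. Therefore
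$$(bP)^k=0\quad\text{for every triangular }P:F\to B.\tag{6}$$

Define linear maps $P_t:F\to B$ and elements $q_t:B$ by $P_0=0$, $q_0=0$ and
$$\begin{aligned}
G_t&=\textstyle\sum_{r=0}^{k-1}(bP_t)^r,\\
P_{t+1}&=c+dP_tG_ta,\\
q_{t+1}&=d\big(P_tG_t(bq_t+u)+q_t\big)+u'.
\end{aligned}\tag{7}$$
By induction, every $P_t$ is triangular. We claim that
$$\beta_t=P_t\alpha_t+q_t,\qquad\alpha_t=G_t(a\alpha_{t+1}+bq_t+u).\tag{8}$$
The first equation holds at $t=0$. If it holds at $t$, then (5) gives
$$\alpha_t=bP_t\alpha_t+(a\alpha_{t+1}+bq_t+u).$$
Iterating this identity $k$ times and using (6) gives the second equation at $t$. Substituting both into the second equation of (5) gives the first equation at $t+1$. This proves (8).

We now assemble the sweeps. The first $k-1$ run $f^1,\dots,f^{k-1}$, passing along $w_t$ and the $z^j_t$.

The $k$th runs $f^k$, so all of $z_t$ is available to it at tick $t$. It keeps $(P_t,q_t)$ in an additional state $L(F,B)\times B$, and outputs $(z_t,w_t,P_t,q_t)$. The expression for $P_{t+1}$ in (7) is linear in context $L(F,B)\times Z$. Definition 15 therefore turns it into a morphism $L(F,B)\times Z\to L(F,B)$, and likewise supplies an initial state representing $P_0=0$.

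The last sweep runs backward from $\alpha_n=0$. At tick $t$ it computes $\alpha_t$ and $\beta_t$ by (8), and outputs $\bar x^0_t$. None of these cells depends on $t$ or $n$. ∎

For $k=1$ we have $B=1$, and this is ordinary BPTT. In $\mathbf{Euc}_\infty$, the $k$th sweep gains $(\dim F+1)\dim B$ state coordinates, whatever the horizon. Further derivatives need no further sweeps.

**Corollary 17.** Over $\mathbf{Euc}_\infty$, every morphism obtained from $f\in\Sigma_k$ by finitely many applications of $D$ and $R$ lies in $\Sigma_{k+1}$.

*Proof.* For $g\in\Sigma_k$, put $\Phi_g(x,w)=(Rg(x,w),g(x))$. This lies in $\Sigma_{k+1}$ by Theorem 16. At each horizon it is the gradient of the inner product $w\cdot g(x)$, so its Jacobian is symmetric. Hence
$$R\Phi_g((x,w),(v,w'))=D\Phi_g((v,w'),(x,w)).$$
The right side is the gradient in $(x,w)$ of $w\cdot Dg(v,x)+w'\cdot g(x)$. It therefore consists of two components of $\Phi_{Tg}((v,x),(w,w'))$, and $Tg\in\Sigma_k$.

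By the chain rules, the class of morphisms $A\circ\Phi_g\circ A'$, with $g\in\Sigma_k$ and $A,A'$ stateless and linear, is closed under $D$ and $R$. It contains $f$ and is contained in $\Sigma_{k+1}$. ∎

## V. Lower Bounds on the Number of Sweeps

Take the horizon $2N$. Let $H_j$ be its left half when $j$ is odd and its right half when $j$ is even. Index the ticks of each half by their *distance* $h=0,\dots,N-1$ from the midpoint. A sweep communicates between the halves only through its state at the midpoint.

Let $V$ be a finite-dimensional vector space of functions $\mathbb R^e\to\mathbb R^e$. For a subspace $U\subseteq V$, write $U(p)=\{A(p):A\in U\}$. Fix $p_0$ with $V(p_0)=\mathbb R^e$. Given $A_1,\dots,A_m\in V$, define the *pointers* $p_j=A_j(p_{j-1})$.

**Lemma 18.** Let $1\le r\le e$ and $\kappa\ge0$ be integers with the following property:

> (∗) If $U\subseteq V$ is a subspace of codimension at most $\kappa$, then every nonempty $r$-dimensional $C^1$ submanifold of $\mathbb R^e$ contains a point $p$ with $\dim U(p)\ge r$.

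Suppose the input on the left half is a $C^1$ function of the odd-numbered $A_j$, and the input on the right half is a $C^1$ function of the even-numbered $A_j$. Consider $m$ alternating sweeps with $C^1$ cells on Euclidean spaces, the first of them backward. If their final output on $H_{m+1}$ determines $p_m$, then their total state dimension exceeds $\kappa-me$.

The proof is in Appendix C. We use it to show that both of our upper bounds are attained.

**Theorem 19.** *Let $k\ge1$.*

1. *Over $\mathbf{Euc}_\infty$ there is an $f\in\Sigma_k$ with polynomial cells such that $Rf\notin\Pi_{k+1}$.*
2. *There is a reverse differential category $\mathbb W$, independent of $k$, over which some $f\in\Sigma_k$ has $Rf\notin\Pi_{2k}$.*

*These reverse derivatives therefore need exactly $k+1$ and exactly $2k$ sweeps respectively, whatever directions are allowed.*

*Proof.* The last statement follows from (1), (2) and the upper bounds, since every composite of fewer than $m$ sweeps lies in $\Pi_m$.

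**(1)** Let $m=k+1$. The input of $f$ at each tick is $(g^j,c^j)_{1\le j\le m}\in\mathbb R^{2m}$. Set $z^0=0$. Layer $j$ turns $(z^{j-1},g^j,c^j)$ into $z^j$, using the initial state $0$ and the cell
$$(s,(z,g,c))\mapsto\big((1+gz)s+c,\ s\big).$$
For $j\le k$, layer $j$ traverses $H_j$ first. Layer $m$ has the same direction as layer $k$. The output of $f$ is $z^m$. The last two layers merge into one sweep, so $f\in\Sigma_k$.

Let $V$ be the real polynomials of degree less than $N$, with $e=r=1$ and $p_0=0$. Property (∗) holds with $\kappa=N-1$, because a nonzero polynomial cannot vanish on an interval. Write
$$A_j(p)=\sum_{h<N}a_{j,h}(1+p)^h.$$

For $j\le k$, set $(g^j,c^j)=(1,a_{j,h})$ at distance $h$ in $H_j$, and $(g^j,c^j)=(0,0)$ on the other half. Suppose $z^{j-1}=p_{j-1}$ throughout $H_j$. Then layer $j$ evaluates $A_j(p_{j-1})$ by Horner's rule on $H_j$, and outputs this value throughout $H_{j+1}$. By induction, $z^k=p_k$ throughout $H_m$.

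Set $(g^m,c^m)=(1,0)$ everywhere. Let $w=a_{m,h}$ at distance $h$ in $H_m$, and $w=0$ on $H_k$. Let $\tau$ be the tick of $H_k$ next to the midpoint. The derivative with respect to $c^m_\tau$ of the output at distance $h$ in $H_m$ is $(1+p_k)^h$. So the $c^m_\tau$-component of $Rf$ is
$$\sum_ha_{m,h}(1+p_k)^h=p_m .$$
Since $\tau\in H_k=H_{m+1}$, Lemma 18 applies. A realization of $Rf$ in $\Pi_m$ would have total state dimension at least $N-m$ for every $N$, which is impossible.

**(2)** The objects of $\mathbb W$ are the natural numbers. A morphism $a\to b$ is a family of smooth maps $(\mathbb R^N)^a\to(\mathbb R^N)^b$, one for each $N\ge1$. Products, addition and $R$ are taken separately for each $N$, so $\mathbb W$ is a reverse differential category. For any fixed composite of sweeps over $\mathbb W$, the total state dimension is a constant multiple of $N$.

The input of $f$ at each tick consists of vectors $g,z^0,u^0,c^1,\dots,c^k,b^1,\dots,b^k\in\mathbb R^N$. For $j\le k$, sweep $j$ traverses $H_j$ first. It runs two copies of the cell
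$$(s,(z,g,c))\mapsto\big(s+(g\cdot z)\,c,\ s\big),$$
each with initial state $0$. One copy turns $(z^{j-1},g,c^j)$ into $z^j$, and the other turns $(u^{j-1},g,b^j)$ into $u^j$. The output of $f$ is $y=(g\cdot z^k)\,u^k$. Thus $f\in\Sigma_k$.

Let $N=2r$, and use the $N$th member of the family at horizon $2N$. Let $V$ be the space of $N\times N$ matrices, with $e=N$, $p_0\ne0$ and $m=2k$.

Property (∗) holds with $\kappa=r^2$. Indeed, an $r$-dimensional submanifold spans a subspace of dimension at least $r$, so it contains linearly independent points $x_1,\dots,x_r$. Evaluation at these points maps $V$ onto $(\mathbb R^N)^r$, and maps $U$ into $\prod_iU(x_i)$. Hence $\sum_i\operatorname{codim}U(x_i)\le r^2$, and some $U(x_i)$ has dimension at least $N-r=r$.

Let $\epsilon_0,\dots,\epsilon_{N-1}$ be the standard basis. At distance $h$, set $g=\epsilon_h$ and $z^0=p_0$ in both halves, and set

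- $c^j=A_j\epsilon_h$ in $H_j$, for $1\le j\le k$;
- $b^1=\epsilon_h$ in $H_1$;
- $b^j=A_{2k+2-j}^{\mathsf T}\epsilon_h$ in $H_j$, for $2\le j\le k$;
- $w=A_{k+1}\epsilon_h$ in $H_{k+1}$.

Each listed input is zero on the other half. Note that each $A_j$ occurs only in $H_j$.

Let $u^0_h$ be the value of $u^0$ at distance $h$ in $H_1$, and put $\xi=\sum_h(\epsilon_h\cdot u^0_h)\epsilon_h$. By induction on the sweeps, throughout $H_{k+1}$ we have
$$z^k=p_k,\qquad u^k=A_{k+2}^{\mathsf T}\cdots A_{2k}^{\mathsf T}\,\xi,$$
where the product is empty if $k=1$. Consequently
$$\sum_tw_t\cdot y_t=p_{k+1}\cdot u^k=p_{2k}\cdot\xi .$$
At $u^0=0$, the $u^0_h$-component of $Rf$ is therefore $(p_{2k}\cdot\epsilon_h)\epsilon_h$. These outputs lie in $H_1=H_{m+1}$ and determine $p_m$.

By Lemma 18, a realization of $Rf$ in $\Pi_{2k}$ has total state dimension greater than $N^2/4-2kN$ for every even $N$. This exceeds any constant multiple of $N$ when $N$ is large. ∎

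In particular, $\mathbb W$ shows that the hypothesis of Theorem 16 cannot be dropped. The first example also shows that no smaller extension of $\mathrm{St}_0$ could get by with a bounded number of sweeps.

**Corollary 20.** A subcategory of $\mathrm{Hor}(\mathbf{Euc}_\infty)$ that contains $\mathrm{St}_0(\mathbf{Euc}_\infty)$ and is closed under products and $R$ is not contained in any $\Sigma_k$.

*Proof.* Consider the forward sweep with initial state $0$ and cell $(s,(a,c))\mapsto(as+c,s)$. By Lemma 13, the $c$-component of its reverse derivative is the backward sweep of the same cell, applied to $(a,w)$. So the subcategory contains every layer used in Theorem 19(1). For each $k$ it therefore contains that $f$, and also $Rf\notin\Sigma_k$. ∎

## VI. Conclusion and Future Directions

We have classified the forward and reverse differential operators on causal computations. Over smooth maps, the only freedom in the forward operator is where to truncate, and a causal reverse operator must truncate at every tick. With backward sweeps, the untruncated derivative has a reverse. The worst-case cost of reversing $k$ sweeps is exactly $2k$ sweeps in general, and exactly $k+1$ in the presence of Jacobians.

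Several questions remain. Our classification uses objects concentrated at one tick, so it does not classify operators on $\mathrm{St}_0(\mathbb C)$ alone. Theorem 16 saves sweeps by storing and multiplying matrices, and we have not determined the best trade-off between sweeps, state and arithmetic. Finally, Corollary 17 uses the symmetry of real Hessians, and we do not know whether it holds in every reverse differential category with Jacobians.

## Appendix

### A. Uniqueness of the Differential Operator on $\mathbf{Euc}_\infty$

Let $D$ be any differential operator on $\mathbf{Euc}_\infty$. Each $Df(v,x)$ is additive and continuous in $v$, so it is $\mathbb R$-linear in $v$. Constant maps factor through $1$, so they have zero derivative by CD2 and CD4.

Let $\mu(x,y)=xy$ and $a(x,y)=D\mu((1,0),(x,y))$. Differentiating $x(y+y')=xy+xy'$ in the direction of $x$ shows that $a$ is additive in $y$. Differentiating $\mu(x,1)=x$ gives $a(x,1)=1$. By continuity, $a(x,y)=y$. Since $\mu$ is commutative, it follows that $D\mu((v,u),(x,y))=vy+xu$, so $D$ satisfies the product rule.

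For smooth $f:\mathbb R^n\to\mathbb R$ and a point $p$, Hadamard's lemma gives
$$f(x)=f(p)+\sum_i(x_i-p_i)g_i(x),$$
with $g_i$ smooth and $g_i(p)=\partial_if(p)$. Hence $Df(v,p)=\sum_iv_i\,\partial_if(p)$. The result for vector-valued maps follows componentwise. ∎

### B. Remainder of the Proof of Theorem 10

Define $\mathcal R$ by (3). Axioms RD1–RD4 follow from those for $R_n$ on applying the additive map $\pi_n$. For RD3, note that the $n$th unrolling of a projection $\pi_i$ is $\pi_i\pi_n$, whose reverse derivative is $\iota_n\iota_i$. The identity is treated in the same way.

For RD5, put $\bar y=R_ng_n(f_{\le n}(x),w_n)$. Then
$$R_n(g_n\circ f_{\le n})(x,w_n)=R_nf_{\le n}(x,\bar y).$$
By RD4, the right side is a sum of contributions from $f_0,\dots,f_n$. For $t<n$, the map $f_t$ factors through a projection that discards $x_n$, so its contribution has zero $n$th component. What remains in that component is $\pi_nR_nf_n(x,\bar y_n)$, and $\bar y_n=(\mathcal Rg)_n(f_{\le n}(x),w)$. This is RD5.

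Let $\mathcal D$ be the operator induced by $\mathcal R$. The map $(\mathcal Rf)_n$ is $R_nf_n$ with projections composed on both sides. By RD3 and RD5,
$$(\mathcal Df)_n(v,x)=\pi_1R_nR_nf_n((x,0),\iota_nv_n)=D_nf_n(\iota_nv_n,x).$$
This is (2) for the chain of zero transitions, so RD7 follows from Theorem 6. Finally, RD6 for $R_n$ gives
$$(\mathcal D\mathcal Rf)_n((0,w'),(x,w))=\pi_nD_nR_nf_n((0,w'_n),(x,w_n))=\pi_nR_nf_n(x,w'_n),$$
which is RD6 for $\mathcal R$. ∎

### C. Proof of Lemma 18

All submanifolds below are nonempty and $C^1$. A $C^1$ map has constant rank near any point where its rank is maximal. By the constant rank theorem, a $C^1$ map into $\mathbb R^\ell$ is therefore constant on some submanifold of codimension at most $\ell$.

Let $E_j$ be the vector space of tuples $(A_i)_{i\equiv j\ (\mathrm{mod}\ 2)}$, which parametrizes the input on $H_j$. Let $\mu_j\in\mathbb R^{\ell_j}$ be the state of sweep $j$ at the midpoint.

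By induction on $j$, the output of sweep $j$ on either half is a $C^1$ function of that half's parameters and $\mu_1,\dots,\mu_j$. Sweep $j$ traverses $H_{j+1}$ first, so $\mu_j$ is a $C^1$ function of the parameters in $E_{j+1}$ and of $\mu_1,\dots,\mu_{j-1}$.

Suppose that $\ell_1+\cdots+\ell_m+me\le\kappa$. For $j=1,\dots,m$ we construct submanifolds $M\subseteq E_j$ and $M'\subseteq E_{j+1}$ such that:

1. their codimensions sum to at most $\ell_1+\cdots+\ell_j+(j-1)e$;
2. $\mu_1,\dots,\mu_j$ and $p_{j-1}$ are constant on $M\times M'$;
3. the map $p_j=A_j(p_{j-1})$, which is then a function on $M$ alone, has rank at least $r$ at some point.

For $j=1$, take $M=E_1$, and choose $M'$ of codimension at most $\ell_1$ on which $\mu_1$ is constant. Condition 3 holds because $V(p_0)=\mathbb R^e$.

Suppose the conditions hold at some $j<m$. Pick a point $\zeta\in M'$, and let $U\subseteq V$ be the projection of the tangent space $T_\zeta M'$ onto the factor $A_{j+1}$. Then $\operatorname{codim}U\le\operatorname{codim}M'\le\kappa$.

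Shrink $M$ to an open subset on which $p_j$ has constant rank at least $r$. Its image contains an $r$-dimensional submanifold. By (∗), that image contains a point $p$ with $\dim U(p)\ge r$.

The fibre $\{p_j=p\}$ is a submanifold of $M$ of codimension at most $e$. On it, $\mu_{j+1}$ is a $C^1$ function that does not depend on the point of $M'$, because $E_{j+2}=E_j$ and the earlier midpoint states are constant. Choose a submanifold $M''$ of the fibre, of codimension at most $\ell_{j+1}$, on which $\mu_{j+1}$ is constant.

The pair $(M',M'')$ satisfies conditions 1 and 2 at $j+1$. It also satisfies condition 3, because the differential of $p_{j+1}=A_{j+1}(p)$ at $\zeta$ has image $U(p)$. This completes the construction.

At $j=m$, fix a point of $M'$ and let the point of $M$ vary. The input on $H_{m+1}$ and all the midpoint states stay fixed, so the output on $H_{m+1}$ stays fixed. By condition 3, $p_m$ is not constant. This contradicts the assumption that the output determines $p_m$. ∎
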